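\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\arabic*)}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\SA}{\mathcal{SA}}
\newcommand{\SArm}{\mathrm{SA}}
\newcommand{\Tbf}{\mathbf{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{On the Duality Theorem for the Schur--Agler Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

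\begin{document}
\maketitle

\begin{abstract}
Hartz and Wang expressed the Schur--Agler norm as a supremum over a cone of positive operators on the Hardy space, and used this to identify a predual of the Schur--Agler space. We obtain both results at once from a closed chain of three inequalities. The proof takes about a page and needs neither a model for cyclic operator tuples nor a duality lemma for operator cones. We also give direct proofs of their two theorems on weak product norms. In an appendix, we lower the constant $\binom{2d-2}{d-1}$ in the second of these to $2^d-1$ for $d\geq4$, which is optimal up to a factor $O(d\log d)$.

\medskip
\noindent Keywords: Schur--Agler norm, predual, commuting contractions, weak product

\noindent MSC (2020): Primary 47A13; Secondary 46B10, 47B35
\end{abstract}

\section{Introduction}

Von Neumann's inequality \cite{vN} of 1951 bounds the norm of a polynomial in a Hilbert space contraction by the supremum of the polynomial on the unit disc $\DD$. And\^o \cite{Ando} extended it to commuting pairs, and Varopoulos \cite{Varo} showed that it breaks down for longer tuples. The recent preprint \cite{triples} announces that for triples it fails even up to a constant.

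The norm for which the inequality holds by definition is the Schur--Agler norm (see \cite{Agler90}). For $f$ holomorphic on $\DD^d$, it is
\[
\|f\|_{\SArm}=\sup_{\Tbf}\|f(\Tbf)\|,
\]
where $\Tbf=(T_1,\dots,T_d)$ runs through all commuting tuples of strict contractions, meaning that $\|T_i\|<1$ for all $i$. The functions of finite norm form the space $\SA_d$.

Hartz and Wang \cite{HW} studied this norm through the cone
\[
\LLL_c=\{L\in\BBB(H^2)~:~L\geq0,~M_{z_i}^*LM_{z_i}\leq L\text{ for }1\leq i\leq d\}
\]
of operators on the Hardy space $H^2=H^2(\DD^d)$. Their approach is related to Agler's treatment of cyclic operators by linear functionals \cite{Agler82}. They defined the dual Schur--Agler norm of $g\in H^2$ as
\[
\|g\|_*=\inf\{\la L1,1\ra^{1/2}~:~L\in\LLL_c,~L\geq g\otimes g\}.
\]
Our purpose is to give a simpler proof of their main result, which consists of the following convex description and duality theorem.

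\begin{thm}[{\cite[Lemma 1.1 and Theorem 1.3]{HW}}]\label{thm:main}
The function $\|\cdot\|_*$ is a norm on $H^2$. Every $f\in H^2$ satisfies
\begin{align}
\|f\|_{\SArm}^2&=\sup\Big\{\frac{\la Lf,f\ra}{\la L1,1\ra}~:~L\in\LLL_c,~L\neq0\Big\},\label{eq:convex}\\
\|f\|_{\SArm}&=\sup\{|\la f,g\ra|~:~g\in H^2,~\|g\|_*\leq1\},\label{eq:dual}
\end{align}
as identities in $[0,\infty]$. Moreover, $f\mapsto\la\cdot,f\ra$ is a conjugate linear isometry of $\SA_d$ onto $(H^2,\|\cdot\|_*)^*$.
\end{thm}

The only earlier proof we know is the one in \cite{HW}. It is elementary, and has two stages. The first reduces to cyclic tuples, builds a cyclic tuple from each $L$ by a quotient and a completion, and arrives at \eqref{eq:convex} (Constructions 3.1 and 3.2 and Lemma 3.3 there). The second passes to \eqref{eq:dual} through a duality lemma for operator cones and a coefficient estimate (Lemmas 5.1 and 5.3 there). In the duality lemma, the triangle inequality comes from optimizing a weighted operator inequality, and the norming vectors come from rank one compressions.

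We prove the two formulas together, which lets us omit these intermediate results. Three observations are involved.
\begin{enumerate}
\item A matrix coefficient $f\mapsto\la f(\Tbf)\xi,\eta\ra$ with unit vectors $\xi,\eta$ is represented by a vector in the unit ball of $\|\cdot\|_*$. So the definition of $\|f\|_{\SArm}$ already supplies the norming vectors.
\item In the other direction, no tuple has to be constructed. It is enough to renorm $H^2$ and use $rM_z$.
\item The function $\|\cdot\|_*$ is the Minkowski functional of a set whose convexity is just the convexity of $\lambda\mapsto|\lambda|^2$.
\end{enumerate}
Describing a dual space by matrix coefficients is a classical idea, familiar from Eymard's Fourier--Stieltjes algebra \cite{Eymard}. Making $L$ invertible by adding a multiple of the identity is taken from \cite[Proposition 4.1]{HW}, where it is used after \eqref{eq:convex} is known. The final appeal to the Riesz representation theorem is also as in \cite{HW}.

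The other two theorems in the introduction of \cite{HW} concern the space $P_n$ of homogeneous polynomials of degree $n$ in $d$ variables. For $p\in P_{k+l}$ and $p\in P_{k+l+1}$ respectively, set
\begin{align*}
\|p\|_{P_k\odot P_l}&=\inf\Big\{\sum_j\|u_j\|_2\|v_j\|_2~:~p=\sum_ju_jv_j,~u_j\in P_k,~v_j\in P_l\Big\},\\
\|p\|_{Z\odot P_k\odot P_l}&=\inf\Big\{\sum_{i=1}^d\|p_i\|_{P_k\odot P_l}~:~p=\sum_{i=1}^dz_ip_i,~p_i\in P_{k+l}\Big\},
\end{align*}
where all sums are finite. For $p\in P_n$, put
\[
\tn{p}_1=\max_{k+l=n}\|p\|_{P_k\odot P_l},\qquad \tn{p}_2=\max_{k+l=n-1}\|p\|_{Z\odot P_k\odot P_l}.
\]

\begin{thm}[{\cite[Theorems 1.4 and 1.5]{HW}}]\label{thm:weak}
Let $n\geq1$ and $p\in P_n$. Then
\begin{enumerate}
\item $\|p\|_2\leq\tn{p}_1\leq\tn{p}_2\leq\sqrt d\,\tn{p}_1$;
\item $\tn{p}_2\leq\|p\|_{\SArm}$;
\item $\tn{p}_1\leq\binom{2d-2}{d-1}^{1/2}\|p\|_2$.
\end{enumerate}
\end{thm}

For this theorem we keep the underlying constructions of \cite{HW} but verify them directly, without Hankel duality and without quoting a covering theorem.

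Section \ref{sec:pre} fixes notation. Section \ref{sec:dual} contains the proof of Theorem \ref{thm:main}, followed by its homogeneous version and the realization of the predual as a function space. Theorem \ref{thm:weak} is proved in Section \ref{sec:weak}. The Appendix, on which nothing else depends, improves the constant in Theorem \ref{thm:weak} (3).

\section{Preliminaries}\label{sec:pre}

\subsection{The Hardy space and the functional calculus}
The monomials $z^\alpha$, $\alpha\in\NN_0^d$, form an orthonormal basis of $H^2$. Inner products are linear in the first variable, and $(g\otimes g)h=\la h,g\ra g$. Thus $g\otimes g\leq L$ means that $|\la h,g\ra|^2\leq\la Lh,h\ra$ for all $h\in H^2$. We write $f_r(z)=f(rz)$. If $f\in H^2$, then $f_r\to f$ in $H^2$ as $r\uparrow1$.

Let $f=\sum a_\alpha z^\alpha\in H^2$, and let $\Tbf$ be a commuting tuple of strict contractions. By the Cauchy--Schwarz inequality, $f(\Tbf)=\sum a_\alpha\Tbf^\alpha$ converges absolutely and
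\begin{equation}\label{eq:calc}
\|f(\Tbf)\|\leq\|f\|_2\prod_{i=1}^d(1-\|T_i\|^2)^{-1/2}.
\end{equation}
Clearly $\|f\|_{\SArm}\leq\sum|a_\alpha|$. Scalar tuples show that $\SA_d\subseteq H^\infty(\DD^d)\subseteq H^2$.

\subsection{Minkowski functionals}
If $\GGG$ is a convex, balanced and absorbing subset of a vector space, then its Minkowski functional $\mu(g)=\inf\{t>0:g\in t\GGG\}$ is a seminorm, and
\begin{equation}\label{eq:mink}
\{g:\mu(g)<1\}\subseteq\GGG\subseteq\{g:\mu(g)\leq1\};
\end{equation}
see \cite[Theorem 1.35]{Rudin}.

\section{The Schur--Agler Norm and Its Dual}\label{sec:dual}

\subsection{A chain of three inequalities}
Define
\[
\KKK=\{L\in\LLL_c:\la L1,1\ra\leq1\},\qquad
\GGG=\{g\in H^2: g\otimes g\leq L\text{ for some }L\in\KKK\}.
\]
The set $\KKK$ is convex and contains $I$.

\begin{lem}\label{lem:chain}
For every $f\in H^2$,
\[
\|f\|_{\SArm}\leq\sup_{g\in\GGG}|\la f,g\ra|\leq\sup_{L\in\KKK}\la Lf,f\ra^{1/2}\leq\|f\|_{\SArm}.
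\]
\end{lem}

\begin{proof}
Let $\Tbf$ be a commuting tuple of strict contractions on $\HHH$, and let $\xi,\eta\in\HHH$ be unit vectors. By \eqref{eq:calc}, $Vh=h(\Tbf)\xi$ defines a bounded operator $V:H^2\to\HHH$. Since $VM_{z_i}=T_iV$ and $V1=\xi$, we have $V^*V\in\KKK$. The vector $g=V^*\eta$ satisfies
\[
g\otimes g=V^*(\eta\otimes\eta)V\leq V^*V\quad\text{and}\quad\la f,g\ra=\la f(\Tbf)\xi,\eta\ra.
\]
Taking the supremum over $\Tbf,\xi,\eta$ gives the first inequality. The second holds by the definition of $\GGG$.

For the third, let $L\in\KKK$ and $0<r<1$. Then $L_r=rL+(1-r)I$ is an invertible element of $\KKK$. Hence $\la L_rh,h\ra^{1/2}$ is an equivalent Hilbert space norm on $H^2$, in which the operators $M_{z_i}$ and the vector $1$ have norm at most one. In this norm, $rM_z$ is a commuting tuple of strict contractions. As $f(rM_z)1=f_r$, we get
\[
\la L_rf_r,f_r\ra^{1/2}\leq\|f\|_{\SArm}.
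\]
Now let $r\uparrow1$, so that $L_r\to L$ and $f_r\to f$ in norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $L\in\LLL_c$, then $\|L^{1/2}z^\alpha\|_2^2\leq\la L1,1\ra$ for all $\alpha$. So every nonzero $L\in\LLL_c$ can be scaled to have $\la L1,1\ra=1$, and Lemma \ref{lem:chain} gives \eqref{eq:convex}.

For each $h\in H^2$, the function $(g,L)\mapsto|\la h,g\ra|^2-\la Lh,h\ra$ is convex on $H^2\times\KKK$. Hence the pairs with $g\otimes g\leq L$ form a convex set, and its projection $\GGG$ is convex too. The set $\GGG$ is balanced, and it contains the unit ball of $H^2$ because $I\in\KKK$. For $t>0$, we have $g\in t\GGG$ exactly when $g\otimes g\leq L$ for some $L\in\LLL_c$ with $\la L1,1\ra\leq t^2$. Thus $\|\cdot\|_*$ is the Minkowski functional of $\GGG$. It is therefore a seminorm with $\|\cdot\|_*\leq\|\cdot\|_2$, and \eqref{eq:dual} follows from Lemma \ref{lem:chain} and \eqref{eq:mink}. If $\|g\|_*=0$, then \eqref{eq:dual} gives $|\la z^\alpha,tg\ra|\leq1$ for all $t>0$ and all $\alpha$, so $g=0$.

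By \eqref{eq:dual}, the map $f\mapsto\la\cdot,f\ra$ is an isometry of $\SA_d$ into $(H^2,\|\cdot\|_*)^*$. A functional that is bounded for $\|\cdot\|_*$ is bounded for $\|\cdot\|_2$, so it equals $\la\cdot,f\ra$ for some $f\in H^2$. Then $f\in\SA_d$ by \eqref{eq:dual}, and the map is onto.
\end{proof}

\subsection{Homogeneous polynomials and the completed predual}
Two supplements to Theorem \ref{thm:main} from \cite{HW} follow quickly. Write $E_k$ for the orthogonal projection of $H^2$ onto $P_k$. Let $\LLL_c^{(n)}$ be the set of $L\in\LLL_c$ with $L=\sum_{k\leq n}E_kLE_k$. For $q\in P_n$, let $\LLL_c^{(n)}(q)$ be the set of $L\in\LLL_c^{(n)}$ with $E_nLE_n=q\otimes q$.

\begin{cor}[{\cite[Theorem 5.4 (2)]{HW}}]
For $p,q\in P_n$,
\begin{align*}
\|q\|_*^2&=\inf\{\la L1,1\ra:L\in\LLL_c^{(n)},~L\geq q\otimes q\}=\inf\{\la L1,1\ra:L\in\LLL_c^{(n)}(q)\},\\
\|p\|_{\SArm}&=\sup\{|\la p,g\ra|:g\in P_n,~\|g\|_*\leq1\}.
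\end{align*}
In particular, $\|\cdot\|_{\SArm}$ and $\|\cdot\|_*$ are dual norms on $P_n$.
\end{cor}

\begin{proof}
Suppose that $g\otimes g\leq L\in\LLL_c$, and put
\[
L'=E_ng\otimes E_ng+\sum_{k<n}E_kLE_k.
\]
Then $0\leq L'\leq\sum_{k\leq n}E_kLE_k$, so $\la L'1,1\ra\leq\la L1,1\ra$. Since $E_kM_{z_i}=M_{z_i}E_{k-1}$, with $E_{-1}=0$, we also get
\[
M_{z_i}^*L'M_{z_i}\leq\sum_{k<n}E_kM_{z_i}^*LM_{z_i}E_k\leq L'.
\]
Hence $L'\in\LLL_c^{(n)}(E_ng)$. For $g=q$, this shows that the second infimum is at most $\|q\|_*^2$. The remaining inequalities in the first line hold by inclusion of the admissible sets. For general $g$, it shows that $\|E_ng\|_*\leq\|g\|_*$. Since $\la p,g\ra=\la p,E_ng\ra$, the second line follows from \eqref{eq:dual}.
\end{proof}

\begin{cor}[{\cite[Proposition 5.5 (a)]{HW}}]
The completion of $(H^2,\|\cdot\|_*)$ is a space of analytic functions on $\DD^d$ on which point evaluations are bounded.
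\end{cor}

\begin{proof}
Applying \eqref{eq:dual} to $f=\sum\bar w^\alpha z^\alpha$ gives $|g(w)|\leq\|g\|_*\prod_i(1-|w_i|)^{-1}$. So a $\|\cdot\|_*$-Cauchy sequence $(g_m)$ converges locally uniformly. We must show that $\|g_m\|_*\to0$ if the limit is zero. Let $\|f\|_{\SArm}\leq1$ and $0<r<1$. Then $\|f_r\|_{\SArm}\leq1$, and $\la f_r,g_j\ra=\la f,(g_j)_r\ra\to0$ as $j\to\infty$. Hence
\[
|\la f_r,g_m\ra|\leq\limsup_j\|g_m-g_j\|_*.
\]
Let $r\uparrow1$ and take the supremum over $f$. By Theorem \ref{thm:main} and the Hahn--Banach theorem, the left side becomes $\|g_m\|_*$. The right side tends to zero as $m\to\infty$.
\end{proof}

\section{The Weak Product Estimates}\label{sec:weak}

We now prove Theorem \ref{thm:weak}. Part (1) is argued as in \cite{HW}. The quadratic form in part (2) is that of Method 2 in \cite[Section 6]{HW}, which extends a construction of Dixon \cite{Dixon}. In part (3), the splitting into pieces with a large monomial factor comes from \cite{Hartz,HW}. The rounding is that of Xue, Lian and Zhang \cite[Proposition 2.1]{XLZ}, applied directly to the exponents.

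\begin{proof}[Proof of Theorem \ref{thm:weak}]
(1) We have $\|p\|_{P_0\odot P_n}=\|p\|_{P_n\odot P_0}=\|p\|_2$. So it suffices to check, for $k+l=n-1$, that
\[
\|p\|_{P_k\odot P_{l+1}}\leq\|p\|_{Z\odot P_k\odot P_l}\leq\sqrt d\,\|p\|_{P_k\odot P_{l+1}}.
\]
For the left inequality, absorb $z_i$ into the last factor. For the right one, write each $v\in P_{l+1}$ as $\sum_iz_iv_i$, where no two summands share a monomial. Then $\sum_i\|v_i\|_2\leq\sqrt d\,\|v\|_2$.

(2) Fix $k+l=n-1$. The Hahn--Banach theorem gives a linear functional $\varphi$ on $P_n$ with
\[
\varphi(p)=\|p\|_{Z\odot P_k\odot P_l},\qquad|\varphi(z_iuv)|\leq\|u\|_2\|v\|_2\quad(u\in P_k,~v\in P_l,~1\leq i\leq d).
\]
Extend $\varphi$ by zero on $P_n^\perp$, and define a positive operator $L$ on $H^2$ by
\[
\la Lh,h\ra=\sum_{j\leq k}\|E_jh\|_2^2+\sum_{|\gamma|\leq l}|\varphi(z^\gamma h)|^2.
\]
Replace $h$ by $z_ih$. The first sum decreases by $\|E_kh\|_2^2$. In the second sum, the terms with $|\gamma|<l$ become distinct terms that were present before. The terms with $|\gamma|=l$ add up to the squared norm of the functional $v\mapsto\varphi(z_i(E_kh)v)$ on $P_l$, which is at most $\|E_kh\|_2^2$. Thus $L\in\LLL_c$. Since $k,l<n$, we have $\la L1,1\ra=1$ and $\la Lp,p\ra=\varphi(p)^2$. Lemma \ref{lem:chain} now gives $\varphi(p)\leq\|p\|_{\SArm}$.

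(3) We estimate $\|p\|_{P_k\odot P_{n-k}}$, and by symmetry we may take $k\leq n/2$. This norm equals $\|p\|_2$ if $k=0$ or $d=1$, so let $k\geq1$ and $m=d-1\geq1$. If $|\alpha|=n$, then
\[
\sum_{i=1}^d\Big\lfloor\frac{m\alpha_i}{k}\Big\rfloor>\frac{mn}{k}-d\geq m-1.
\]
Hence we can assign to $\alpha$ a multi-index $\nu$ with $|\nu|=m$ and $k\nu_i/m\leq\alpha_i$ for all $i$. Sorting the monomials by $\nu$ writes $p=\sum_\nu p_\nu$ as an orthogonal sum of $\binom{2d-2}{d-1}$ terms. Each $p_\nu$ is divisible by $\prod_iz_i^{\lceil k\nu_i/m\rceil}$, which has degree at least $k$, and hence by a monomial of degree exactly $k$. Therefore
\[
\|p\|_{P_k\odot P_{n-k}}\leq\sum_\nu\|p_\nu\|_2\leq\binom{2d-2}{d-1}^{1/2}\|p\|_2.\qedhere
\]
\end{proof}

\section{Appendix: The growth of the constant}

Let $C_d$ be the least constant such that $\tn{p}_1^2\leq C_d\|p\|_2^2$ for all homogeneous polynomials $p$ in $d$ variables. Theorem \ref{thm:weak} gives $C_d=O(4^d/\sqrt d)$. Choosing the monomial factor at random gives the correct exponential rate.

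\begin{prop}
For all $d\geq1$,
\[
\frac{2^d}{8d\log(d^2+1)}\leq C_d\leq2^d-1.
\]
\end{prop}

The base $2$ is to be expected from a theorem of Chen, He and Wu \cite[Theorem 1.1]{CHW}, by which an $m$-dimensional simplex can be covered by $2^m$ homothetic copies of ratio $\frac12+o(1)$. We use instead a random ordering, in the spirit of Lubell \cite{Lubell}. Weights depending on the size of the support, like those below, are used for single deletions from multisets in \cite[Section 5.2]{KEZ}.

\begin{proof}
\emph{Upper bound.} Let $n=k+l$ with $1\leq k\leq l$. If $|\beta|=k$ and $\beta$ has $j$ nonzero entries, put $w_\beta=\binom{l+j-1}{j-1}^{-1}$. There are $\binom{k-1}{j-1}\leq\binom{l+j-1}{j-1}$ such $\beta$ with a given support of size $j$. Hence $\sum_\beta w_\beta\leq2^d-1$.

Given $|\alpha|=n$, deal cards numbered $1,\dots,n$ uniformly at random into piles of heights $\alpha_1,\dots,\alpha_d$. Remove the smallest of the top cards, and repeat until $l$ cards are gone. Let $\pi_\alpha(\beta)$ be the probability that the final heights are $\beta$. It vanishes unless $\beta\leq\alpha$. We claim that $\pi_\alpha(\beta)\leq w_\beta$.

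The pair $\alpha,\beta$ determines the set $R$ of the $l$ emptied positions, as well as the $j$ final top positions. For each $x\in R$, fix a set $S_x$ of $j-1$ final top positions outside the pile of $x$. Suppose that the outcome is $\beta$ and that the largest removed card lay at $x$. When it was removed, all other top cards were larger, so they stayed in place until the end. Thus every card in $S_x$ exceeds the card at $x$, which is the largest in $R$. For fixed $x$, this ordering has probability $w_\beta/l$. Summing over $x\in R$ proves the claim.

For $p=\sum a_\alpha z^\alpha\in P_n$, set $q_\beta=\sum_{\alpha\geq\beta}\pi_\alpha(\beta)a_\alpha z^{\alpha-\beta}\in P_l$. Since $\sum_\beta\pi_\alpha(\beta)=1$, we have $p=\sum_\beta z^\beta q_\beta$. The claim and the Cauchy--Schwarz inequality give
\[
\|p\|_{P_k\odot P_l}\leq\sum_\beta\|q_\beta\|_2\leq\sum_\beta\Big(w_\beta\sum_\alpha\pi_\alpha(\beta)|a_\alpha|^2\Big)^{1/2}\leq\sqrt{2^d-1}\,\|p\|_2.
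\]

\emph{Lower bound.} We use the following case of \cite[Theorem 4.1.1]{Tropp}. For finitely many Hermitian $N\times N$ matrices $A_\alpha$ and independent uniform signs $\epsilon_\alpha$,
\[
\mathbb E\Big\|\sum\epsilon_\alpha A_\alpha\Big\|\leq\Big(2\log(2N)\Big\|\sum A_\alpha^2\Big\|\Big)^{1/2}.
\]
Take $k=d^2$ and $N=\dim P_k$. For $|\alpha|=2k$, let $A_\alpha=[\delta_{\alpha,\beta+\gamma}]_{|\beta|=|\gamma|=k}$. Then $A_\alpha^2$ is the coordinate projection onto $\{\beta:\beta\leq\alpha\}$, so $\sum A_\alpha^2=NI$. We can therefore choose signs for which $A=[\epsilon_{\beta+\gamma}]$ satisfies $\|A\|^2\leq2N\log(2N)$.

Let $p=\sum\epsilon_\alpha z^\alpha$. Then $|\la uv,p\ra|\leq\|A\|\|u\|_2\|v\|_2$ for $u,v\in P_k$, whence $\|p\|_2^2\leq\|A\|\,\|p\|_{P_k\odot P_k}$. Consequently,
\[
C_d\geq\frac{\|p\|_2^2}{\|A\|^2}\geq\frac{\dim P_{2k}}{2N\log(2N)}.
\]
It remains to note that $2N\leq(k+1)^d$ and
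\[
\frac{\dim P_{2k}}{N}=2^{d-1}\prod_{i=1}^{d-1}\Big(1-\frac{i}{2(k+i)}\Big)\geq2^{d-1}\Big(1-\frac{d^2}{4k}\Big)\geq2^{d-2}.\qedhere
\]
\end{proof}

\end{document}
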